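\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3ex}{-0.5em}{\normalfont\large\bfseries}}
\renewcommand\subsubsection{\@startsection{subsubsection}{3}{\z@}%
  {-3ex}{-0.5em}{\normalfont\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\widehat H}
\newcommand{\slh}{\widehat{\mathfrak{sl}}}
\newcommand{\CC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\mm}{\mathbf m}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\bf An elementary proof of Leclerc's rule\\ for evaluation representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
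We give a short proof of Leclerc's rule for decomposing an induction product
of two evaluation modules over affine Hecke algebras of type $A$. It uses no
canonical basis, geometry or graded representation theory. The rule is
forced by the Pl\"ucker relations, because composition multiplicities and
dimensions of weight spaces are nonnegative.
\end{abstract}

\section{Introduction}

\subsection{}
Let $\Hh_m$ be the affine Hecke algebra of $GL_m$ over $\C(t)$. A partition
$\lambda$ of $m$ and a nonzero scalar $z$ determine a simple $\Hh_m$-module
$S(\lambda;z)$, the evaluation module. In \cite{Le}, Leclerc decomposed the
induction product
\[
S(\lambda^{(1)};z_1)\odot S(\lambda^{(2)};z_2).
\]
It is multiplicity free, and its composition factors can be read from a
two-row array of integers called a symbol (Theorem~\ref{main} below).

\subsection{}
Leclerc's proof starts from the level two canonical bases computed by Leclerc
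and Miyachi \cite{LM}. It passes to modules through Ariki's theorem
\cite{Ar}, which rests on the geometric work of Ginzburg and Lusztig.

Gurevich has extended the rule to products of two ladder representations. He
obtains multiplicity one from Jacquet modules \cite{Gu1}, but his
determination of the factors \cite{Gu2} again uses the identification of
simple modules with the dual canonical basis. Level two decomposition numbers
have also been computed without geometry, by Brundan and Stroppel \cite{BS}
and by Hu and Mathas \cite[Appendix B]{HM}. These two papers prove much more.
They need the isomorphism between cyclotomic Hecke algebras and
Khovanov--Lauda--Rouquier algebras, together with the theory of Khovanov's
diagram algebras or of graded cellular bases.

\subsection{}
Our proof takes place in a polynomial ring, Zelevinsky's Grothendieck ring,
where the evaluation modules are the flag minors of a unitriangular matrix.
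We show that the rule holds for \emph{every} basis of this ring with two
positivity properties (Theorem~\ref{pos}), and these are easily checked for
the basis of simple modules. A dimension count gives the list of possible
factors. For each of them, a single weight space excludes the products in
which it should not occur. The Pl\"ucker relations then collapse to two terms,
and say that it occurs equally often in all the remaining products.

Several ingredients have been used before. The count in \ref{count} is a case
of the known enumeration of simple modules of cyclotomic Hecke algebras
\cite{Ar,Gr}. The induction in \ref{words} is essentially that of \cite{LM},
with the quantum parameter set to $1$. Both are proved here. Bounding a
multiplicity from above by restricting to a subalgebra is the method of
\cite{Gu1}. Formula (\ref{rule}) is of the same kind as the expansion of a
product of two minors into Temperley--Lieb immanants, which Rhoades and
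Skandera characterize by positivity \cite{RS}. What appears to be new is that
positivity and the Pl\"ucker relations turn the upper bound into an equality,
and so take the place of Ariki's theorem. The formula for quantum minors from
which \cite{Le} deduces the rule is neither used nor reproved.

Section~\ref{S2} states the rule and Section~\ref{S3} proves it.
Section~\ref{S4} recalls its consequence for $U_q(\slh_N)$.

\section{Induction products of evaluation modules}\label{S2}

\subsection{}\label{setting}
We keep the conventions of \cite{Le}. The algebra $\Hh_m$ is generated by the
finite Hecke algebra $H_m=\langle T_1,\dots,T_{m-1}\rangle$, in which
$(T_i-t)(T_i+1)=0$, and by commuting invertible elements $y_1,\dots,y_m$, with
$T_iy_iT_i=ty_{i+1}$ and $T_iy_j=y_jT_i$ for $j\ne i,i+1$. The module
$S(\lambda;z)$ is the simple $H_m$-module indexed by $\lambda$, with $y_1$
acting by $z$. Induction from $\Hh_{m_1}\otimes\Hh_{m_2}$ to $\Hh_{m_1+m_2}$
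is written $\odot$.

The product $S(\lambda^{(1)};z_1)\odot S(\lambda^{(2)};z_2)$ is simple unless
$z_1/z_2\in t^{\Z}$. After rescaling the $y_j$ and perhaps exchanging the two
modules, one is left, as in \cite[\S2.2]{Le}, with the case where $z_s=t^{a_s}$
for integers $a_1\le a_2$, and $\lambda^{(s)}$ has at most $a_s$ parts.

\subsection{}
A \emph{multisegment} is a finite formal sum of intervals $[j,k]$ of $\Z$,
empty intervals being ignored. Let $L_{[j,k]}$ be the one-dimensional module
$S((k-j+1);t^j)$, and let $M_\mm$ be the induction product of the $L_{[j,k]}$
over the segments of $\mm$. Write $\mm'\rhd\mm$ if $\mm'\neq\mm$ can be
reached from $\mm$ by repeatedly replacing two segments whose union is a
segment by their union and their intersection. In Zelevinsky's classification
\cite{Ze,Ro}, the simple modules on which the $y_j$ have their eigenvalues in
$t^\Z$ are labelled $L_\mm$, in such a way that
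\begin{equation}\label{tri}
[M_\mm]\in[L_\mm]+\sum_{\mm'\rhd\mm}\Z\,[L_{\mm'}]
\end{equation}
in the Grothendieck group.

\subsection{}
Write a partition with at most $a$ parts as
$0\le\lambda_1\le\dots\le\lambda_a$. We encode $(\lambda,a)$ by the set
$\beta=\{\beta_1<\dots<\beta_a\}$, where $\beta_k=k+\lambda_k$, and put
\[
E_\beta=S(\lambda;t^a),\qquad \mm(\beta)=\sum_{k=1}^a\,[k,\beta_k-1].
\]
A \emph{symbol} $\Sigma=\binom{\beta}{\gamma}$ consists of two sets of positive
integers, an upper row $\beta$ of size $a_2$ and a lower row $\gamma$ of size
$a_1$. We put $\mm(\Sigma)=\mm(\beta)+\mm(\gamma)$. Thus the product in
\ref{setting} is $E_\gamma\odot E_\beta$, where $\gamma$ encodes
$(\lambda^{(1)},a_1)$ and $\beta$ encodes $(\lambda^{(2)},a_2)$.

\subsection{}\label{pairs}
A symbol $S=\binom{\beta}{\gamma}$ is \emph{standard} if $\beta_k\le\gamma_k$
for all $k\le a_1$. Call an entry \emph{single} if it lies in one row only. The
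\emph{pairs} of a standard symbol are formed in rounds $l=1,2,\dots$: in round
$l$, a single entry $j\in\gamma$ is paired with $j-l$ if $j-l$ is a single
entry of $\beta$ and neither has been paired yet. Let $\CC(S)$ be the set of
symbols obtained by choosing any subset of the pairs of $S$, and exchanging the
two members of each chosen pair between the rows.

It is easier to think of brackets. List the single entries in increasing order,
and write ``('' for those of the upper row and ``)'' for those of the lower
row. A symbol is standard if and only if each interval $[1,x]$ contains at
least as many upper as lower entries, that is, if and only if every closing
bracket is matched. Its pairs are then the matched brackets. Indeed, two
neighbours ``()'' get paired because neither has a closer candidate, and
erasing them does not affect the other entries.

\subsection{}
Here is the rule.

\begin{theorem}[Leclerc]\label{main}
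Let $\Sigma$ be the symbol of $(\lambda^{(1)},a_1)$, $(\lambda^{(2)},a_2)$. In
the Grothendieck group,
\[
[S(\lambda^{(1)};t^{a_1})\odot S(\lambda^{(2)};t^{a_2})]=\sum_S\,[L_{\mm(S)}],
\]
summed over the standard symbols $S$ with $\Sigma\in\CC(S)$. The simple modules
on the right are pairwise non-isomorphic.
\end{theorem}

\begin{example}\label{ex}{\rm
The product $S((1,2);t^2)\odot S((1);t^2)$ has symbol
$\Sigma=\binom{1\,3}{2\,4}$. There are two standard symbols with these entries:
$\Sigma$, with pairs $\{1,2\},\{3,4\}$, and $S=\binom{1\,2}{3\,4}$, with pairs
$\{2,3\},\{1,4\}$. Both contribute, so there are two factors, labelled by
$[1,1]+[2,2]+[2,3]$ and $[1,2]+[2,3]$.
}\end{example}

\section{Positive bases}\label{S3}

\subsection{}
Fix $n\ge a_2$. In this section the entries of all symbols are at most $n+1$,
and all segments lie in $[1,n]$. Let $A=\C[x_{jk}\mid 1\le j<k\le n+1]$ be the
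ring of polynomial functions on the group of upper unitriangular matrices
$x=(x_{jk})$ of size $n+1$. The Lie algebra $\mathfrak n$ of this group acts on
$A$ by infinitesimal right translations. Its Chevalley generators
$e_1,\dots,e_n$ act as the derivations
\begin{equation}\label{der}
e_i\,x_{jk}=\delta_{k,i+1}\,x_{ji}\qquad(\text{where }x_{ii}=1).
\end{equation}
A \emph{word} is a product, possibly empty, of the $e_i$. The words span the
enveloping algebra $U=U(\mathfrak n)$. For $u\in U$ and $f\in A$, let
$\pr uf$ be the value of $uf$ at the identity matrix. By Taylor's formula, $f$
is determined by the linear form $\pr{\cdot}{f}$ on $U$.

\subsection{}
The \emph{flag minor} $\Delta_\beta\in A$ is the minor of $x$ with rows
$1,\dots,|\beta|$ and column set $\beta$. At the identity it equals $1$ if
$\beta=[1,|\beta|]$, and $0$ otherwise. Since $e_i$ replaces column $i+1$ by
column $i$,
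\begin{equation}\label{act}
e_i\Delta_\beta=
\begin{cases}
\Delta_{(\beta\setminus\{i+1\})\cup\{i\}}&\text{if $i+1\in\beta$ and $i\notin\beta$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For sets $I$ and $J$ of sizes $a_2+1$ and $a_1-1$, there is the Pl\"ucker
relation
\begin{equation}\label{plucker}
\sum_{j\in I\setminus J}\pm\,\Delta_{I\setminus\{j\}}\,\Delta_{J\cup\{j\}}=0,
\end{equation}
whose signs will not matter. To see it, form the row vector whose $j$th entry is
the determinant of $x$ on the rows $1,\dots,a_1$ and the columns $(J,j)$. It is
a linear combination of the first $a_1$ rows of $x$. Append it to the first
$a_2$ rows. The minor on the columns $I$ then vanishes, and its expansion along
the last row is (\ref{plucker}).

\subsection{}
For $\Sigma=\binom\beta\gamma$ put $\Delta_\Sigma=\Delta_\beta\Delta_\gamma$.

\begin{theorem}\label{pos}
Let $\{b_\mm\}$ be a basis of $A$, indexed by multisegments, such that:
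\begin{itemize}
\item[\rm(P1)] $\pr w{b_\mm}\ge0$ for every word $w$ and every $\mm$;
\item[\rm(P2)] every $\Delta_\Sigma$ has nonnegative coefficients in this basis,
and its coefficient on $b_{\mm(\Sigma)}$ is $1$.
\end{itemize}
Then, for every symbol $\Sigma$,
\begin{equation}\label{rule}
\Delta_\Sigma=\sum_S b_{\mm(S)},
\end{equation}
summed over the standard symbols $S$ with $\Sigma\in\CC(S)$. The terms of this
sum are distinct.
\end{theorem}

\begin{example}{\rm
The mechanism can be seen in Example~\ref{ex}. The word $w=e_2e_3e_1e_2$ takes
the value $1$ on $\Delta_{12}\Delta_{34}$, so this product involves a basis
vector $b$ with $\pr wb>0$. The same word vanishes on
$\Delta_{14}\Delta_{23}$, which by positivity cannot involve $b$. The relation
$\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}$ now shows
that $b$ has the same coefficient in $\Delta_{13}\Delta_{24}$ as in
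$\Delta_{12}\Delta_{34}$.
}\end{example}

\subsection{}{\it Proof of Theorem~\ref{pos}.}
Say that $b_\mm$ \emph{occurs} in $\Delta_\Sigma$ if its coefficient is nonzero.
By (P1) and (P2) there is no cancellation when a word $w$ is evaluated on
$\Delta_\Sigma$. Hence
\begin{equation}\label{nocancel}
\text{if $b_\mm$ occurs in $\Delta_\Sigma$ and $\pr w{b_\mm}\ne0$, then
$\pr w{\Delta_\Sigma}\ne0$.}
\end{equation}

\subsubsection{}\label{count}
\emph{The vectors $b_{\mm(S)}$ with $S$ standard are distinct, and no other basis
vector occurs in any $\Delta_\Sigma$.}

The segments of $\mm(S)$ that begin at $k$ give the $k$th column of $S$ up to
order, a missing segment standing for the entry $k$. Standardness fixes the
order. So these vectors are distinct, and $b_{\mm(S)}$ occurs in $\Delta_S$ by
(P2). It is therefore enough to show that the number of basis vectors that occur
is at most the number of standard symbols.

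Let $k_i$ be the number of $s\in\{1,2\}$ with $a_s=i$. By (\ref{act}),
$e_i^2\Delta_\beta=0$, and $\pr{e_i}{\Delta_\beta}=0$ unless $|\beta|=i$. The
Leibniz rule gives $\pr{e_i^{k_i+1}}{\Delta_\Sigma}=0$ for every $\Sigma$. As the
span of the $\Delta_\Sigma$ is stable under $U$, we get
$\pr{e_i^{k_i+1}w}{\Delta_\Sigma}=0$ for every word $w$. By (\ref{nocancel}), the
basis vectors that occur thus define linear forms on
\[
U\Big/\sum_i e_i^{k_i+1}U,
\]
and these forms are linearly independent. Matrix transposition identifies this
quotient with $U(\mathfrak n^-)/\sum_iU(\mathfrak n^-)f_i^{k_i+1}$. This is the
usual presentation of the simple $\mathfrak{sl}_{n+1}$-module whose highest weight
has coordinates $k_1,\dots,k_n$ on the fundamental weights \cite[\S21.4]{Hu}.
Its dimension is the number of semistandard tableaux with two columns of lengths
$a_2,a_1$ and entries at most $n+1$ \cite[Chapter 8]{Fu}. Reading columns as
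rows, these tableaux are the standard symbols.

\subsubsection{}\label{words}
\emph{For each standard symbol $S$ there is a word $w_S$ such that
$\pr{w_S}{\Delta_\Sigma}\ne0$ if and only if $\Sigma\in\CC(S)$.}

We use induction on the sum of the entries of $S=\binom\beta\gamma$. If
$\beta=[1,a_2]$ and $\gamma=[1,a_1]$, take the empty word. Otherwise there is an
$i\ge1$ for which one of the following holds:
\begin{itemize}
\item[(a)] $i+1$ appears in $S$ more often than $i$, say $r$ more times;
\item[(b)] $\{i,i+1\}$ is a pair of $S$, in which case we put $r=1$.
\end{itemize}
Indeed, if $\gamma\ne[1,a_1]$, take $i\notin\gamma$ with $i+1\in\gamma$. Then (b)
holds if $i\in\beta$ and $i+1\notin\beta$, and (a) holds otherwise. If
$\gamma=[1,a_1]$, then $\gamma\subseteq\beta$ by standardness, and (a) holds for
any $i\notin\beta$ with $i+1\in\beta$.

Let $\Sigma$ have the same multiset of entries as $S$. Define $\Sigma'$ by
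changing $i+1$ into $i$ in each row that contains $i+1$ but not $i$. In
particular this defines $S'$.

In case (a), exactly $r$ rows change, so $e_i^r\Delta_\Sigma=r!\,\Delta_{\Sigma'}$.
No row contains $i$ without $i+1$, so $\Sigma'$ is the image of $\Sigma$ under the
transposition $(i,i+1)$. At most one of $i,i+1$ is single, so the sequence of
brackets is unchanged.

In case (b), if $i$ and $i+1$ lie in the same row of $\Sigma$, then
$e_i\Delta_\Sigma=0$ and $\Sigma\notin\CC(S)$. If they lie in different rows, then
$e_i\Delta_\Sigma=\Delta_{\Sigma'}$, and passing to $\Sigma'$ erases their two
brackets. The pairs of $S'$ are the other pairs of $S$.

In both cases $S'$ is standard, and $\Sigma\in\CC(S)$ if and only if
$e_i^r\Delta_\Sigma$ is a nonzero multiple of $\Delta_{\Sigma'}$ with
$\Sigma'\in\CC(S')$. So $w_S=w_{S'}e_i^r$ has the required property for these
$\Sigma$. If the entries of $\Sigma$ are not those of $S$, then
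$e_i^r\Delta_\Sigma$ is a sum of products $\Delta_T$ whose entries are not those
of $S'$, and $\pr{w_S}{\Delta_\Sigma}=0$ as required.

\subsubsection{}\label{support}
\emph{If $S$ is standard and $b_{\mm(S)}$ occurs in $\Delta_\Sigma$, then
$\Sigma\in\CC(S)$.}

Let $h(\Sigma)$ be the sum of the lower row of $\Sigma$. The larger member of each
pair of $S$ lies in the lower row, so $h(\Sigma)<h(S)$ for every $\Sigma\ne S$ in
$\CC(S)$. We use induction on $h(S)$.

Since $\pr{w_S}{\Delta_S}\ne0$, some basis vector $b$ occurring in $\Delta_S$ has
$\pr{w_S}b\ne0$. By (\ref{nocancel}) and \ref{words}, $b$ occurs in
$\Delta_\Sigma$ only if $\Sigma\in\CC(S)$. It remains to see that $b=b_{\mm(S)}$.
By \ref{count}, $b=b_{\mm(T)}$ for some standard $T$. As $b$ occurs in
$\Delta_T$, we have $T\in\CC(S)$. If $T\ne S$, then $h(T)<h(S)$ and the claim is
known for $T$. But $b_{\mm(T)}$ occurs in $\Delta_S$, so $S\in\CC(T)$ and
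$h(S)<h(T)$, a contradiction.

\subsubsection{}
\emph{If $S$ is standard and $\Sigma\in\CC(S)$, the coefficient $c(\Sigma)$ of
$b_{\mm(S)}$ in $\Delta_\Sigma$ is $1$.}

Write $\Sigma=\binom\beta\gamma$. Take a pair $\{k,l\}$ of $S$, named so that
$k\in\beta$ and $l\in\gamma$, and let $\widetilde\Sigma$ be the result of
exchanging $k$ and $l$ in $\Sigma$. Consider (\ref{plucker}) with
$I=\beta\cup\{l\}$ and $J=\gamma\setminus\{l\}$. The terms $j=l$ and $j=k$ are
$\pm\Delta_\Sigma$ and $\pm\Delta_{\widetilde\Sigma}$. In every other term, $k$
and $l$ both lie in the upper row. Such a symbol is not in $\CC(S)$, so by
\ref{support} the vector $b_{\mm(S)}$ does not occur in that term. Hence
$c(\Sigma)=\pm c(\widetilde\Sigma)$, and these two numbers are equal because both
are nonnegative. It follows that $c$ is constant on $\CC(S)$, and $c(S)=1$ by
(P2).

Together with \ref{count} and \ref{support}, this proves Theorem~\ref{pos}.\qed

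\subsection{}{\it Proof of Theorem~\ref{main}.}
Choose $n$ larger than the entries of $\Sigma$. Let $R$ be the complexified
Grothendieck ring, under $\odot$, of the finite-dimensional $\Hh_m$-modules
($m\ge0$) on which the $y_j$ have their eigenvalues in $\{t,\dots,t^n\}$. The
classes $[L_\mm]$ form a basis of $R$. For such a module $M$, let $\res_iM$ be
the generalized $t^i$-eigenspace of $y_m$, viewed as an $\Hh_{m-1}$-module
($\res_iM=0$ if $m=0$). This functor is exact. We use the following classical
facts.\footnote{The classification and these facts are usually stated for a
complex parameter $t$ of infinite order; see \cite[\S2]{LNT}. This covers our
case, since $\C(t)$ embeds in $\C$ as an abstract field and the $L_\mm$ are
absolutely simple.}
\begin{itemize}
\item[(i)] $R$ is the polynomial ring in the $[L_{[j,k]}]$ \cite[7.5]{Ze}, and
$\res_i$ acts on it as a derivation, by the Mackey formula \cite[1.7]{Ze}.
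\item[(ii)] $L_{\mm+\mm'}$ occurs exactly once in $L_\mm\odot L_{\mm'}$
\cite[8.4]{Ze}. This follows from (\ref{tri}), because
$[M_\mm][M_{\mm'}]=[M_{\mm+\mm'}]$ and $\rhd$ is compatible with addition.
\item[(iii)] $E_\beta\cong L_{\mm(\beta)}$ \cite[\S2]{LNT}. Moreover
$\res_iE_\beta=E_{(\beta\setminus\{i+1\})\cup\{i\}}$ if $i+1\in\beta$ and
$i\notin\beta$, and $\res_iE_\beta=0$ otherwise. This is the branching rule
given by Young's seminormal form \cite[Chapter 3]{Ma}: on the summand obtained by
removing a cell of content $c$, the element $y_m$ acts by $t^{|\beta|+c}$.
\end{itemize}

By (i) we may identify $R$ with $A$ by setting $[L_{[j,k]}]=x_{j,k+1}$. We have
$\res_i[L_{[j,k]}]=\delta_{ik}[L_{[j,k-1]}]$, so by (\ref{der}) the derivations
$\res_i$ and $e_i$ agree on generators, and are equal. Evaluation at the identity
matrix sends $[M]$ to $\dim M$ if $m=0$, and to $0$ otherwise. Hence, for a word
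$w$, the number $\pr w{[M]}$ is either $0$ or the dimension of a simultaneous
generalized eigenspace of $y_1,\dots,y_m$. So the basis $b_\mm=[L_\mm]$ satisfies
(P1).

By (iii) and (\ref{act}), the $e_i$ act in the same way on the $[E_\beta]$ and on
the $\Delta_\beta$, and the two families have the same values at the identity.
Thus $\pr w{[E_\beta]}=\pr w{\Delta_\beta}$ for all words $w$, whence
$[E_\beta]=\Delta_\beta$. Therefore $\Delta_\beta\Delta_\gamma$ is the class of
the module $E_\gamma\odot E_\beta$, and its coefficients are composition
multiplicities. With (ii) and (iii), this gives (P2). Theorem~\ref{main} is now a
case of Theorem~\ref{pos}.\qed

\section{Evaluation modules of $U_q(\slh_N)$}\label{S4}

\subsection{}
We finish with the application made in \cite[\S4]{Le}. Let $q^2=t$, and let $\F$
be the quantum affine Schur--Weyl functor from $\Hh_m$-modules to
$U_q(\slh_N)$-modules \cite{CP}. It is exact, it takes $\odot$ to $\otimes$, and
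every evaluation module of $U_q(\slh_N)$ is the image of some $S(\lambda;z)$. The
module $\F(L_\mm)$ is zero if $\mm$ has a segment of length greater than $N$.
Otherwise it is simple, and its Drinfeld polynomials record the segments of $\mm$
of length less than $N$ (see \cite[\S3]{BL}). Note that segments of length exactly
$N$, which are excluded in \cite[\S4.1]{Le}, must be allowed: such a segment
corresponds to the trivial module.

\subsection{}
Applying $\F$ to Theorem~\ref{main} gives the following statement.

\begin{theorem}[Leclerc]
Let $\Sigma=\binom\beta\gamma$. The composition factors of
$\F(E_\gamma)\otimes\F(E_\beta)$ are the $\F(L_{\mm(S)})$, where $S$ is standard,
$\Sigma\in\CC(S)$, and the segments of $\mm(S)$ have length at most $N$. Every
tensor product of two evaluation modules of $U_q(\slh_N)$ is multiplicity free.
\end{theorem}

In view of \ref{setting}, we only have to check that these factors are distinct.
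The symbols $S$ have the same entries, so the $\mm(S)$ cover each integer the same
number of times. If two of them have the same segments of length less than $N$,
then their segments of length $N$ cover the same multiset of integers. These
segments therefore coincide, as one sees by removing them from left to right.\qed

\end{document}
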